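\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\sll}{\mathfrak{sl}_2}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\bf Symmetry Classification of Rational Difference Equations\\ of every Order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We determine the Lie point symmetries of explicit scalar rational
difference equations of any order $N\ge2$ that do not split into interlaced
equations. The characteristic has degree at most two in the dependent variable,
unless the equation is M\"obius equivalent to a monomial one. For autonomous
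equations we list all symmetry algebras, together with the reduced equations.
The largest symmetry algebra of a non-linearizable autonomous equation has
dimension $N$, except when $N=2,4,6$ or $12$, where it has dimension $N-1$.
We apply the results to third-order equations.
\end{abstract}

\section{Introduction}
Lie's method was adapted to difference equations in \cite{Mae,QS,LVW}, and Hydon
\cite{H1,H2} showed how differential elimination turns the symmetry condition
into ordinary differential equations. Mamba, Folly-Gbetoula and Kara \cite{MFK}
carried this out at order three. Later work has reached higher orders, one family
of rational equations at a time; see \cite{FMK,FA,MFA1,MFA2}. General results
exist for second-order schemes on transforming lattices \cite{DKW}, for
affine-linear quadrilateral equations \cite{TTX}, and for the linearization of
lattice equations \cite{LS}. The closest one to ours is due to Dufour \cite{Duf},
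who extended work of Cartan to one analytic relation among $N+1$ variables. Such a
relation has at most $N$ independent symmetries unless it is locally linearizable,
and they become quadratic in suitable local analytic coordinates. Those coordinates
are built from the symmetries, so they do not help to find them.

Here we treat all rational equations at once. We show that the characteristic is
quadratic in the \emph{given} coordinate, with one explicit exception
(Theorem~\ref{t1}), and we identify the linearizable equations (Theorem~\ref{t2}).
We then give the group classification of autonomous equations of every order
(Theorem~\ref{t3}) and the exact maximal dimension in the non-linearizable case
(Theorem~\ref{t4}). To our knowledge these results are new, apart from the
dimension bound in Theorem~\ref{t2} and the isotropy argument behind it, which are
counterparts of \cite[\S2]{Duf}.

\subsection{Setting and notation}
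We study the equation
\begin{equation}\label{eq}
u_{n+N}=\omega_n(u_n,\dots,u_{n+N-1}),\qquad n\in\Z,
\end{equation}
where each $\omega_n(x_0,\dots,x_{N-1})$ is a rational function with complex
coefficients. It is \emph{autonomous} if $\omega_n=\omega$ is independent of $n$.
Put $\partial_j=\partial/\partial x_j$ and
$J_n=\{j:\partial_j\omega_n\not\equiv0\}$. Two assumptions are in force throughout.
\begin{itemize}
\item For every $n$ we have $0\in J_n$ and $|J_n|\ge2$. This excludes equations
such as $u_{n+N}=u_n$, whose symmetries contain arbitrary functions.
\item The equation is \emph{connected}: the graph on $\Z$ that joins $n+N$ to
$n+j$ for all $j\in J_n$ is connected. In the autonomous case this means that
$\gcd(J\cup\{N\})=1$.
\end{itemize}
The second assumption costs nothing. Each component of the graph is a union of
residue classes modulo $N$ and, once renumbered, carries a connected equation of
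the form \eqref{eq}. The symmetry algebra is the direct sum of those of the
components.

A solution $\bar u$ is \emph{regular} if, at each point
$(\bar u_n,\dots,\bar u_{n+N-1})$, the function $\omega_n$ is holomorphic and
$\partial_j\omega_n\ne0$ for all $j\in J_n$. To obtain one, take
$\bar u_0,\dots,\bar u_{N-1}$ algebraically independent over a countable field
containing all coefficients in use, and solve in both directions. Since $0\in J_n$,
any $N$ consecutive values are again independent. We call such a solution
\emph{generic}.

Fix a regular solution. A \emph{symmetry} is a sequence of characteristics
$Q_n(u)=Q(n,u)$, holomorphic near $\bar u_n$, that satisfies the linearized
symmetry condition
\begin{equation}\label{lsc}
Q_{n+N}(\omega_n)=X\omega_n,\qquad X=\sum_jQ_{n+j}(x_j)\,\partial_j .
\end{equation}
We identify $Q_n$ with the vector field $Q_n\partial_u$, and write $\g$ for the Lie
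algebra of symmetries. A symmetry is \emph{quadratic} if every $Q_n$ is a
polynomial of degree at most two. These are the vector fields without poles on the
Riemann sphere $\PP$, and they form $\sll$. For quadratic $Q$, condition
\eqref{lsc} is an identity of rational functions and does not involve $\bar u$.

Two equations are \emph{M\"obius equivalent} if they are related by fractional
linear maps $u_n\mapsto M_n(u_n)$. The transformation is \emph{constant} if $M_n$
is independent of $n$. At $u=\infty$ we use the local coordinate $1/u$. Equation
\eqref{eq} is
\begin{itemize}
\item \emph{linear} if each $\omega_n$ is a polynomial of degree one;
\item \emph{monomial} if $\omega_n=c_n\prod_jx_j^{\nu_{n,j}}$ with $\nu_{n,j}\in\Z$;
\item \emph{linearizable} if it becomes linear under some changes of variable
$u_n\mapsto\varphi_n(u_n)$ that are biholomorphic near $\bar u_n$.
\end{itemize}
If $\omega_n$ is constant on a hyperplane $x_0=q$, regularity forces
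$\bar u_n\neq q$. So a regular solution of a linear equation avoids $\infty$, and
one of a monomial equation avoids $0$ and $\infty$.

Finally, $S$ is the shift, $(S\gamma)_n=\gamma_{n+1}$. A finite-dimensional space
$V$ of scalar sequences with $SV=V$ equals $\ker p(S)$, where $p$ is the minimal
polynomial of $S$ on $V$. Indeed $p(0)\ne0$, $V\subseteq\ker p(S)$, and
$\dim\ker p(S)=\deg p\le\dim V$.

\section{Finding the symmetries}
\subsection{The characteristics}\label{s:char}
Fix $n$ and write $\omega$, $J$, $Q_j$ for $\omega_n$, $J_n$, $Q_{n+j}$.
Differentiating \eqref{lsc} gives
\begin{equation}\label{d1}
Q_N'(\omega)=Q_j'(x_j)+\frac{X(\partial_j\omega)}{\partial_j\omega},\qquad j\in J.
\end{equation}

\medskip\noindent\emph{Step 1: only logarithms can occur.}
Take $i\in J\setminus\{0\}$ and put $\rho=\partial_0\omega/\partial_i\omega$. The
difference of the equations \eqref{d1} for $j=0$ and $j=i$ is the usual determining
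equation \cite{H1,MFK}. We write it as
\[
\partial_0(\rho\,Q_0)=\rho\,Q_i'(x_i)-\sum_{j\ne0}Q_j(x_j)\,\partial_j\rho .
\]
Set $x_j=\bar u_{n+j}$ for all $j\ne0$. Then $\rho$ is a non-zero rational function
of $x_0$, and the right side is rational in $x_0$. Since $n$ is arbitrary,
integration shows that every characteristic has the form
\begin{equation}\label{log}
Q_n=\sigma_n+\tau_nL_n .
\end{equation}
Here $\sigma_n$ and $\tau_n\ne0$ are rational, and $dL_n$ is a rational one-form on
$\PP$ with at most simple poles. M\"obius transformations preserve this form. Let
$\Sigma_n\subset\PP$ be the set of poles of $dL_n$. If it is empty, $Q_n$ is
rational. Otherwise it has at least two points, by the residue theorem.

\medskip\noindent\emph{Step 2: logarithms force a monomial equation.}
Substitute \eqref{log} into \eqref{lsc}. The identity continues analytically along
all paths in $(\PP)^N$ that avoid a certain hypersurface. Continue it once around a
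general point of an irreducible hypersurface $D$ and subtract the original
identity. With the abbreviated indices, this gives
\begin{equation}\label{res}
\tau_N(\omega)\,\operatorname{Res}_D dL_N(\omega)
=\sum_{j\in J}\tau_j(x_j)\,\partial_j\omega\,\operatorname{Res}_D dL_j(x_j).
\end{equation}
The left side is non-zero exactly when $D$ is a component of a fibre $\omega=c$
with $c\in\Sigma_N$. At most one term on the right is non-zero, and there is such a
term exactly when $D=\{x_j=q\}$ with $j\in J$ and $q\in\Sigma_j$. Thus
\begin{equation}\label{fib}
\omega^{-1}(\Sigma_N)=\bigcup_{j\in J}\{x_j\in\Sigma_j\}
\end{equation}
as unions of hypersurfaces.

If $\Sigma_N$ is empty, so is $\Sigma_j$ for each $j\in J$. Otherwise, move two
points of $\Sigma_N$ to $0$ and $\infty$. By \eqref{fib} the zeros and poles of
$\omega$ are coordinate hyperplanes, so
\[
\omega=\prod_{j\in J}f_j(x_j)
\]
with non-constant rational $f_j$. Because $|J|\ge2$, on a coordinate hyperplane
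this product is $0$, $\infty$ or non-constant. Every fibre is non-empty, so
\eqref{fib} gives $\Sigma_N=\{0,\infty\}$. It also shows that $\Sigma_j$ is the set
of zeros and poles of $f_j$, which is not empty.

By connectedness, either all the sets $\Sigma_n$ are empty or none is. In the
second case each has exactly two points, because each site is the left side of one
equation. Move these points to $0$ and $\infty$ at every site. Then each $f_j$ is a
constant times a power of $x_j$, and the equation is monomial.

\medskip\noindent\emph{Step 3: rational characteristics have no poles.}
Suppose that all $Q_n$ are rational and that the field $Q_N\partial_u$ has a pole
on $\PP$. Move it to $0$. Let $D$ be a component of the fibre $\omega=0$, and choose
coordinates in which $D$ is not at infinity. At a general point of $D$, the function
$\omega$ is holomorphic while $X\omega=Q_N(\omega)$ has a pole. Hence
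$D=\{x_j=q\}$, where $j\in J$ and $Q_j$ has a pole at $q$.

Let $G_N$ and $G_j$ be the local primitives of $1/Q_N$ and $1/Q_j$ that vanish at
$0$ and $q$ respectively. Near a general point of $D$, the function
\[
\Psi=G_N(\omega)-G_j(x_j)
\]
is holomorphic, vanishes on $D$ and satisfies $X\Psi=1-1=0$. The field $X/Q_j$ is
holomorphic there and transverse to $D$. Therefore $\Psi\equiv0$. Differentiating
with respect to $x_i$, $i\in J\setminus\{j\}$, gives
$\partial_i\omega/Q_N(\omega)=0$, a contradiction. So $Q$ is quadratic.

\medskip\noindent\emph{Step 4: linear and monomial equations.}
For a linear equation, the mixed derivative $\partial_0\partial_i$ of \eqref{lsc}
gives $Q_N''=0$. By \eqref{d1} and connectedness, the slope of $Q_n$ is independent
of $n$. The symmetries are therefore
\begin{equation}\label{lin}
Q_n=\gamma_n+\delta\,(u-\bar u_n),
\end{equation}
where $\delta$ is a constant and $\gamma$ solves the homogeneous equation. They form
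a solvable algebra of dimension $N+1$. A monomial equation is linear in the
variables $\log(u_n/\bar u_n)$. We have proved the following.

\begin{thm}\label{t1}
If \eqref{eq} is not M\"obius equivalent to a monomial equation, then every
symmetry has the form
\[
Q(n,u)=\alpha_nu^2+\beta_nu+\gamma_n .
\]
The symmetries of a monomial equation are
$Q(n,u)=u\,\bigl(\beta_n+\delta\log(u/\bar u_n)\bigr)$, where $\delta$ is a constant
and $\beta_{n+N}=\sum_j\nu_{n,j}\beta_{n+j}$.
\end{thm}

Thus no differential equation has to be solved. Clearing denominators in
\eqref{lsc} leaves a system of linear recurrences for three sequences.

\subsection{Linearization}
Let $Q\ne0$ be a quadratic symmetry with $Q_n(\bar u_n)=0$ for $0\le n<N$.
Evaluated on $\bar u$, condition \eqref{lsc} is a linear recurrence for the numbers
$Q_n(\bar u_n)$ that can be solved in both directions. So they all vanish. By
\eqref{d1} and connectedness, $\lambda=Q_n'(\bar u_n)$ is independent of $n$.

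If $\lambda=0$, then $X$ vanishes to second order on $\bar u$. Apply $\partial_i$,
with $i\in J\setminus\{0\}$, to \eqref{d1} for $j=0$. This gives
$Q_{n+N}''(\bar u_{n+N})=0$ for all $n$, whence $Q=0$, a contradiction.

So $\lambda\ne0$, and each $Q_n\partial_u$ has a second zero on $\PP$. Move
$\bar u_n$ to $0$ and the second zero to $\infty$. Then $Q_n=\lambda u$, and
\eqref{lsc} says that $\omega_n$ is homogeneous of degree one. It is also
holomorphic at the origin, so it is linear. We record this.

\begin{lem}\label{iso}
Suppose a non-zero quadratic symmetry vanishes at $\bar u_0,\dots,\bar u_{N-1}$.
Then there are M\"obius coordinates in which $\bar u_n=0$, the symmetry is
$\lambda u\partial_u$ with $\lambda\neq0$, and the equation is linear.
\end{lem}

If \eqref{eq} is M\"obius equivalent to neither a linear nor a monomial equation,
Theorem~\ref{t1} and Lemma~\ref{iso} show that
$Q\mapsto(Q_n(\bar u_n))_{0\le n<N}$ is injective on $\g$. Hence $\dim\g\le N$. On
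the other hand, a linearizable equation has $\dim\g=N+1$ by \eqref{lin}.

For an autonomous equation, the equivalence can be taken constant. In the monomial
case, the set $\Sigma_n$ of a logarithmic symmetry consists of the two values over
which the fibre of $\omega$ is a union of coordinate hyperplanes. It is therefore
independent of $n$, and we move it to $\{0,\infty\}$. In the linear case,
\eqref{lin} shows that $M_n^{-1}(\infty)$ is the only common zero of the fields
$Q_n\partial_u$, $Q\in\g$. Since $S$ permutes the quadratic symmetries, this point
is independent of $n$. Once it is moved to $\infty$, all $M_n$ are affine and
$\omega$ is linear. This proves the next theorem.

\begin{thm}\label{t2}
The following are equivalent:
\begin{enumerate}
\item[(i)] equation \eqref{eq} is linearizable;
\item[(ii)] it is M\"obius equivalent to a linear or a monomial equation;
\item[(iii)] $\dim\g=N+1$.
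\end{enumerate}
In all other cases $\dim\g\le N$. For an autonomous equation, the transformation in
(ii) can be chosen constant.
\end{thm}

\subsection{Autonomous equations and their reductions}\label{s:aut}
Let $p=\sum p_jS^j$ and $r=\sum r_jS^j$ be monic polynomials of positive degree with
non-zero constant terms. The coefficients of $p$ are complex, and those of $r$ are
\emph{integers}. Consider four families of shift-invariant spaces of
characteristics, each with a dimension $d$ and a function
$w_n=w(u_n,\dots,u_{n+d})$.
\begin{enumerate}
\item[I.] $Q_n=\gamma_n$ with $p(S)\gamma=0$. Here $d=\deg p$ and $w_n=p(S)u_n$.
\item[II.] $Q_n=\beta_nu$ with $r(S)\beta=0$. Here $d=\deg r$ and
$w_n=\prod_ju_{n+j}^{r_j}$.
\item[III.] $Q_n=\beta_nu+\gamma_n$ with $r(S)\beta=0$ and
$p(S)\gamma=-\kappa\beta$, where $\kappa\in\C$. We require, for some $m\ge1$, that
$p$ be a polynomial in $S^m$ and that $r$ divide $S^m-1$. Here $d=\deg p+\deg r$ and
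\[
w_n=\prod_jv_{n+j}^{r_j},\qquad v_n=p(S)u_n-\kappa .
\]
\item[IV.] $Q_n\in\sll$ with $Q_{n+m}=M_*Q_n$, where $m\ge1$ and $M_*$ is the action
of a M\"obius map $M$ on vector fields. Here $d=3m$ and $w_n$ is the cross-ratio
\[
w_n=[u_n,\;M^{-1}(u_{n+m}),\;M^{-2}(u_{n+2m}),\;M^{-3}(u_{n+3m})].
\]
\end{enumerate}
From now on, $X$ also denotes the generator prolonged to all the $u_n$. Each family
has three properties.
\begin{enumerate}
\item[(a)] $Xw_n=0$ for every generator $X$.
\item[(b)] $w_n$ depends on $u_n$ and is a non-constant fractional linear function
of $u_{n+d}$.
\item[(c)] The generators span the tangent space of $(u_0,\dots,u_{d-1})$ at a
general point.
\end{enumerate}
For I, II and IV these are immediate. For III, the sequence $\beta$ is $m$-periodic,
so $Xv_n=\beta_nv_n$, which gives (a). For (c), put $\ell=\deg p$ and $e=\deg r$, and
use the coordinates $u_0,\dots,u_{\ell-1},v_0,\dots,v_{e-1}$. The generators with
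$\beta=0$ span the first $\ell$ directions and fix the $v_j$. The others scale
$v_0,\dots,v_{e-1}$ independently.

\medskip\noindent\emph{Reduction.}
We use the standard reduction by invariants \cite{H2}. Let $k=N-d\ge0$. By (b), the
functions $u_0,\dots,u_{d-1},w_0,\dots,w_k$ are birational coordinates on the space
of $u_0,\dots,u_N$. An autonomous equation then reads
$w_k=F(u_0,\dots,u_{d-1},w_0,\dots,w_{k-1})$ with $F$ rational. The case $F=\infty$
does not arise, because it makes $u_N$ infinite or a function of a single earlier
value. By (a), the generators are symmetries exactly when they annihilate $F$. By
(c), this means that $F$ is independent of $u_0,\dots,u_{d-1}$. So the equation
admits the family if and only if it has the form
\begin{equation}\label{red}
w_{n+k}=F(w_n,\dots,w_{n+k-1}),\qquad k=N-d,
\end{equation}
where $F$ is a constant if $k=0$.

\medskip\noindent\emph{The list is complete.}
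Let the equation be autonomous and not linearizable, with $\g\neq0$. All symmetries
are quadratic, $\dim\g\le N$, and $S$ is an automorphism of $\g$. The image $\h$ of
the homomorphism $\pi_n:Q\mapsto Q_n$ is therefore independent of $n$. After a
constant M\"obius transformation, $\h$ is $\langle\partial_u\rangle$,
$\langle u\partial_u\rangle$, $\langle\partial_u,u\partial_u\rangle$ or $\sll$.

\smallskip\noindent\underline{\textit{Case $\h=\langle\partial_u\rangle$.}}
Here $\g$ is a shift-invariant space of scalar sequences, so it is of type I.

\smallskip\noindent\underline{\textit{Case $\h=\langle u\partial_u\rangle$.}}
The sequences $\beta$ form $\ker r(S)$ for a monic $r$, and we must show that $r$ has
integer coefficients. Write $\omega=A/B$ with coprime polynomials $A$ and $B$. For
$Q_n=\beta_nu$, condition \eqref{lsc} reads $B\,XA-A\,XB=\beta_{n+N}AB$. So $A$
divides $XA$, and comparing degrees gives $XA=\mu_n A$ and
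$XB=(\mu_n-\beta_{n+N})B$ for a constant $\mu_n$. Thus \eqref{lsc} is equivalent to
\begin{equation}\label{scal}
\beta_{n+N}=\sum_j(a_j-b_j)\beta_{n+j}
\end{equation}
for all exponent vectors $(a_j)$ occurring in $A$ and $(b_j)$ occurring in $B$. Up to
a power of $S$, the polynomial $r$ is therefore the greatest common divisor of some
monic integer polynomials. By Gauss's lemma $r\in\Z[S]$, and $\g$ is of type II.

\smallskip\noindent\underline{\textit{Case $\h=\langle\partial_u,u\partial_u\rangle$.}}
Write the symmetries as $\beta_nu+\gamma_n$. The sequences $\beta$ that occur form
$\ker r(S)$, and the symmetries with $\beta=0$ form $\ker p(S)$, for monic $p$ and
$r$. Both spaces are non-zero, the second because $\g$ is not abelian. Put
$\ell=\deg p$.

Taking commutators shows that $\beta\gamma\in\ker p(S)$ whenever $r(S)\beta=0$ and
$p(S)\gamma=0$. Hence
\[
\sum_{j<\ell}p_j(\beta_{n+j}-\beta_{n+\ell})\gamma_{n+j}=0 .
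\]
The values $\gamma_n,\dots,\gamma_{n+\ell-1}$ are arbitrary, so
$\beta_{n+j}=\beta_{n+\ell}$ whenever $p_j\ne0$. It follows that $\beta$ has period
$m=\gcd\{j:p_j\neq0\}$. So $p$ is a polynomial in $S^m$, and $r$ divides $S^m-1$.

For $\beta u+\gamma\in\g$, the sequence $\theta(\beta)=p(S)\gamma$ depends only on
$\beta$, and $\theta$ commutes with $S$. The commutator of $\beta u+\gamma$ and
$\tilde\beta u+\tilde\gamma$ is $\tilde\beta\gamma-\beta\tilde\gamma$, which lies in
$\ker p(S)$. Since $\beta$ and $\tilde\beta$ are $m$-periodic, we get
$\tilde\beta\,\theta(\beta)=\beta\,\theta(\tilde\beta)$. For each $n$ we may choose
$\tilde\beta_n=1$, so $\theta(\beta)_n=-\kappa_n\beta_n$ with $\kappa_n$ independent
of $\beta$. As $\theta$ commutes with $S$, the sequence $\kappa_n$ is a constant
$\kappa$.

It remains to show that $r\in\Z[S]$. The reduction for type I writes the equation as
one of order $N-\ell\ge1$ for $v_n=p(S)u_n-\kappa$. For any $m$-periodic $\beta$ we
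can solve $p(S)\gamma=-\kappa\beta$, and then $Xv_n=\beta_nv_n$. So $\ker r(S)$
consists of the $m$-periodic $\beta$ for which $\beta_nv\partial_v$ is a symmetry of
the reduced equation. These are the solutions of $(S^m-1)\beta=0$ and of the
conditions \eqref{scal} for that equation. Gauss's lemma again gives $r\in\Z[S]$, and
$\g$ is of type III.

\smallskip\noindent\underline{\textit{Case $\h=\sll$.}}
Every $\pi_n$ kills the radical of $\g$, so $\g$ is semisimple. Let $m$ be its number
of simple ideals. Each $\pi_n$ maps one of them, $\mathfrak s_n$, isomorphically onto
$\sll$ and kills the others, and every simple ideal occurs in this way. From
$\pi_{n+1}=\pi_n\circ S$ we get $\mathfrak s_{n+1}=S^{-1}\mathfrak s_n$. Hence
$\mathfrak s_0,\dots,\mathfrak s_{m-1}$ are distinct and
$\mathfrak s_m=\mathfrak s_0$. Every automorphism of $\sll$ comes from a M\"obius map,
so $\pi_m=M_*\pi_0$ for some $M$. Composing with $S^n$ gives $Q_{n+m}=M_*Q_n$. Since
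$\dim\g=3m$, it is of type IV.

\medskip\noindent\emph{Every family with $d<N$ is a full symmetry algebra.}
Let $k=N-d\ge1$. Consider the finite-dimensional space of fields
$Y=\sum_{j=0}^NQ_j(u_j)\partial_{u_j}$ with quadratic $Q_j$. Take a point
$x\in\C^{N+1}$ at which the birational coordinates above are regular, and a vector
$\xi\in\C^k$. They define the linear form
\[
Y\longmapsto\Bigl(Yw_k-\sum_{i<k}\xi_i\,Yw_i\Bigr)(x).
\]
Unless $Y$ annihilates all of $w_0,\dots,w_k$, this is non-zero for general
$(x,\xi)$. We can therefore choose finitely many general pairs $(x,\xi)$, with
distinct projections $(w_0,\dots,w_{k-1})(x)$, whose forms vanish together only on
the fields that annihilate $w_0,\dots,w_k$. By Hermite interpolation, some polynomial
$F$ has value $w_k(x)$ and gradient $\xi$ at each of these projections.

Consider \eqref{red} with this $F$. At a chosen point, $dw_k-\sum\xi_i\,dw_i$ involves
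$du_0$ and $du_{N-1}$, by (b) and generality. So $0,N-1\in J$, and the standing
assumptions hold. A quadratic symmetry and all its shifts are tangent to the equation
at the chosen points. Hence the symmetry annihilates every $w_n$.

Suppose there were more than $d$ independent quadratic symmetries, and take $\bar u$
generic. Some non-zero one would vanish at $\bar u_0,\dots,\bar u_{d-1}$. By
$Xw_n=0$ and (b), it would also vanish at $\bar u_d,\dots,\bar u_{N-1}$. By
Lemma~\ref{iso} it would be a multiple of the Euler field centred at $\bar u$, which
cannot annihilate the non-constant holomorphic function $w_0$. So there are exactly
$d<N$ independent quadratic symmetries. Linear and monomial equations have at least
$N$. By Theorems~\ref{t1} and~\ref{t2}, the equation is not linearizable and $\g$ is
the given family.

\medskip\noindent\emph{The families with $d=N$.}
Now \eqref{red} is $w_n=c$. Types I and II give linear and monomial equations. Type
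IV gives a connected equation only if $m=1$, so that $N=3$. For $c\ne0,1$ this
equation is not linearizable, because $\sll$ is not solvable.

For type III we have $c\ne0$. Call $r$ \emph{admissible} if $r\ne S-1$ and $r$ is not
a polynomial in $S^g$ for any $g>1$. If $r=S-1$, the equation is linear. If $r$ is a
polynomial in $S^g$ with $g>1$, its roots are stable under multiplication by $g$th
roots of unity. Then $g$ divides $m$, and the equation is not connected.

Let $r$ be admissible. Then $e=\deg r<m$, since $S^m-1$ is not admissible. So
$v_0,\dots,v_e$ involve disjoint sets of variables, and the equation
\[
v_e=c\prod_{j<e}v_j^{-r_j}
\]
involves $u_j$ whenever $r_j\ne0$. It is therefore connected. It is not linear,
because that would require $r=S^e-1$. A constant M\"obius transformation to a linear
equation would have to fix $\infty$, the only common zero of $\partial_u$ and
$u\partial_u$, so there is none. Nor is the equation equivalent to a monomial one,
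whose quadratic symmetries commute. By Theorem~\ref{t2}, it is not linearizable and
$\dim\g=N$. This completes the classification.

\begin{thm}\label{t3}
Let \eqref{eq} be autonomous and not linearizable, with $\g\ne0$. After a constant
M\"obius transformation, $\g$ is one of the families I--IV with $d\le N$, and the
equation has the form \eqref{red}. Conversely, \eqref{red} admits that family for
every $F$. A family is the full symmetry algebra of some non-linearizable autonomous
equation of order $N$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $d<N$;
\item[(ii)] $d=N$, and it is of type III with $r$ admissible;
\item[(iii)] $d=N=3$, and it is of type IV.
\end{enumerate}
\end{thm}

\subsection{The largest algebra of a non-linearizable equation}
By Theorem~\ref{t3}, dimension $N-1$ is attained at every order. For $N\ne3$,
dimension $N$ is attained exactly when there is an admissible $r\in\Z[S]$ with
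\begin{equation}\label{cyc}
r\mid S^{\ell}-1,\qquad \ell+\deg r=N,\qquad \ell\ge1 .
\end{equation}
The condition is necessary because $m$ divides $\deg p$. It is sufficient because we
may take $p=S^\ell-1$, which gives the equation
$\prod_j(u_{n+\ell+j}-u_{n+j})^{r_j}=1$.

Let $\Phi_i$ be the $i$th cyclotomic polynomial. To check admissibility we must show
that the roots of $r$ are not stable under multiplication by $g$th roots of unity,
for each prime $g$ dividing $\ell$.

\smallskip\noindent\underline{\textit{Case $N$ odd.}}
Take $r=S+1$ and $\ell=N-1$.

\smallskip\noindent\underline{\textit{Case $N$ even, $3\cdot2^s<N<3\cdot2^{s+1}$, $s\ge1$.}}
Take $\ell=3\cdot2^s$. The polynomial $(S^\ell-1)/(\Phi_3\Phi_6)$ is the product of
the two lists
\[
\Phi_4,\Phi_8,\dots,\Phi_{2^s}\qquad\text{and}\qquad
S^2-1,\ \Phi_{12},\Phi_{24},\dots,\Phi_{3\cdot2^s}.
\]
Their degrees are $2,4,\dots,2^{s-1}$ and $2,4,\dots,2^s$. (For $s=1$ the first list
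is empty.) So subproducts take every even degree from $0$ to $\ell-4$. Let $r$ be
$\Phi_3$ times a subproduct of degree $N-\ell-2$.

Put $\zeta=e^{2\pi i/3}$. Then $\zeta$ is a root of $r$ and $-\zeta$ is not, which
excludes $g=2$. Stability for $g=3$ would make $1$ a root. Then $-1$ would be a root
by construction, and hence so would $-\zeta$. So $r$ is admissible.

\smallskip\noindent\underline{\textit{Case $N=3\cdot2^s$, $s\ge3$.}}
Take $\ell=5\cdot2^{s-1}$ and $r=\Phi_5\prod_{i=3}^{s-1}\Phi_{2^i}$, which has degree
$2^{s-1}$. A primitive fifth root of unity is a root of $r$, but neither its negative
nor $1$ is. So $r$ is admissible.

\smallskip\noindent\underline{\textit{Case $N=2,4,6,12$.}}
These are the remaining orders. Since $\deg r\le\ell$, factoring $S^\ell-1$ gives all
solutions of \eqref{cyc}:
\[
\begin{array}{c|l}
N&(\ell,\;r)\\\hline
2&(1,\,S-1)\\
4&(3,\,S-1),\ (2,\,S^2-1)\\
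6&(5,\,S-1),\ (4,\,S^2\pm1),\ (3,\,S^3-1)\\
12&(11,\,S-1),\ (10,\,S^2-1),\ (9,\,S^3-1),\ (8,\,S^4\pm1),\ (6,\,S^6-1)
\end{array}
\]
None of these is admissible. We obtain our last general result.

\begin{thm}\label{t4}
Among connected autonomous rational equations of order $N\ge2$ that are not
linearizable, the largest dimension of the Lie point symmetry algebra is
\[
\begin{cases}
N-1&\text{if }N\in\{2,4,6,12\},\\
N&\text{otherwise.}
\end{cases}
\]
\end{thm}

Rationality matters here. With $\zeta=e^{2\pi i/3}$, the fourth-order equation
$u_{n+4}=u_{n+1}+(u_{n+3}-u_n)^{\zeta}$ has the four characteristics $1$, $\zeta^n$,
$\zeta^{2n}$ and $\zeta^nu$. It is not linearizable: the last one acts on the first
three, which are commutators, with distinct eigenvalues, whereas each element of
\eqref{lin} acts on commutators as a scalar.

\section{Applications}
\subsection{Symmetries and reductions}
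\subsubsection{Example 1: all autonomous third-order equations}
Let $N=3$, and let $\omega$ depend on $u_n$ and on at least one other variable. Such
an equation is connected. By Theorems~\ref{t2} and~\ref{t3}, $\dim\g$ is the largest
$d$ for which a constant M\"obius transformation brings the equation to a form below.
It is zero if there is no such form.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|l}
d&\text{type}&\text{equation}\\\hline
4&&u_{n+3}=a_0u_n+a_1u_{n+1}+a_2u_{n+2}+\kappa\\
4&&u_{n+3}=c\,u_n^{\nu_0}u_{n+1}^{\nu_1}u_{n+2}^{\nu_2}\\\hline
3&\text{IV}&[u_n,M^{-1}(u_{n+1}),M^{-2}(u_{n+2}),M^{-3}(u_{n+3})]=c\\
3&\text{III}&(u_{n+2}-\lambda u_n-\kappa)(u_{n+3}-\lambda u_{n+1}-\kappa)=c\\\hline
2&\text{I}&w_{n+1}=F(w_n),\quad w_n=u_{n+2}+p_1u_{n+1}+p_0u_n\\
2&\text{II}&w_{n+1}=F(w_n),\quad w_n=u_{n+2}u_{n+1}^{r_1}u_n^{r_0}\\
2&\text{III}&w_{n+1}=F(w_n),\quad w_n=(u_{n+2}-\lambda u_{n+1}-\kappa)/(u_{n+1}-\lambda u_n-\kappa)\\\hline
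1&\text{I}&w_{n+2}=F(w_n,w_{n+1}),\quad w_n=u_{n+1}-\lambda u_n\\
1&\text{II}&w_{n+2}=F(w_n,w_{n+1}),\quad w_n=u_{n+1}u_n^{r_0}
\end{array}
\]
Here $F$ is rational, the exponents are integers, and $\lambda,p_0,r_0\ne0$. The
algebra of type III with $d=3$ is solvable and has a two-dimensional derived algebra.
It is therefore not one of the direct products listed in
\cite[Th\'eor\`eme 1.1]{Duf}, a statement that we have not used.

\subsubsection{Example 2}
The nonlinear equation studied in \cite{MFK} is
\begin{equation}\label{ex}
u_{n+3}=\frac{a\,u_{n+1}u_{n+2}}{u_{n+2}+b\,u_n},\qquad ab\ne0 .
\end{equation}
With $w_n=u_{n+2}/u_n$ it becomes $w_{n+1}=aw_n/(w_n+b)$. So it admits the family of
type II with $r=S^2-1$.

No row of the table with $d\ge3$ applies. First, $\sll$ has no two-dimensional
abelian subalgebra. Next, in the linear row and in the row of type III, the
translations have codimension one in $\g$. Every two-dimensional subspace then
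contains a non-zero translation, which has a double zero on $\PP$, whereas the zeros
of $u\partial_u$ are simple. Finally, a transformation to a monomial equation would
preserve $\{0,\infty\}$, and \eqref{ex} is not monomial. Hence, for all $a$ and $b$,
\[
\g=\langle\,u\partial_u,\ (-1)^nu\partial_u\,\rangle .
\]
In \cite{MFK} the second generator is obtained only for $b=1$. The characteristics
$(\pm\sqrt b)^nu$ given there are not symmetries when $b\ne1$.

\subsection{Conservation laws}
Only constant first integrals of \eqref{ex} were found in \cite{MFK}, where
$\partial\phi/\partial u_{n+2}$ is taken to depend on $n$ and $u_n$ alone. Without
this restriction there are others. The invariant $z_n=u_n/u_{n+2}$ satisfies
$z_{n+1}=h(z_n)$ with $h(z)=(1+bz)/a$. This gives the first integral
\[
\phi=\Bigl(\frac ab\Bigr)^n\Bigl(z_n-\frac1{a-b}\Bigr)\quad(a\ne b),
\qquad\qquad \phi=z_n-\frac na\quad(a=b).
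\]

We now count the rational first integrals that do not involve $n$. An invariant of a
power of $S$ is algebraic over the invariants of $S$, so the count is the same for
$S$ and for its positive powers. In the coordinates $(z,x,y)=(z_n,u_n,u_{n+1})$,
\[
S^2:(z,x,y)\longmapsto\bigl(h^2(z),\;x/z,\;y/h(z)\bigr),\qquad h^2=h\circ h .
\]
Write an invariant of $S^2$ as a quotient of coprime polynomials in $x,y$ over
$\C(z)$. The map multiplies both polynomials by the same element of $\C(z)$, and it
sends each term to a multiple of itself. So the quotient of any two terms is
invariant. The field of invariants is therefore generated by functions $f(z)x^iy^j$
with
\[
f(h^2(z))/f(z)=z^i\,h(z)^j .
\]
The orders of the left side along any orbit of $h^2$ in $\C$ add up to zero. The
right side has order $i$ at $0$, order $j$ at $h^{-1}(0)$, and order zero elsewhere
in $\C$. Since $h(0)\ne0$, the length of the $h$-orbit of $0$ is the order of $h$.

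If this order is infinite or even, then $0$ and $h^{-1}(0)$ lie on different orbits
of $h^2$, so $i=j=0$. A non-constant invariant $f$ then exists exactly when the order
is finite. If the order is an odd number $t$, then $i+j=0$. So there are at most two
independent invariants, and $S^{2t}$ fixes both $z$ and $x/y$. Finally, $h$ has
finite order exactly when $b/a\ne1$ is a root of unity, and the two orders then
agree.

\begin{pro}
The number of functionally independent rational first integrals of \eqref{ex} that
do not involve $n$ is two if $b/a$ is a root of unity of odd order greater than one,
one if it is a root of unity of even order, and zero otherwise.
\end{pro}

\section{Conclusion}
For explicit rational difference equations of any order, finding the Lie point
symmetries reduces to linear recurrences. In the autonomous case, every
non-linearizable equation with a symmetry has one of four reduced forms, and the
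largest possible algebra is governed by the factorization of $S^\ell-1$ over the
integers. Theorems~\ref{t1} and~\ref{t2} allow any dependence on $n$, but the normal
forms of Theorem~\ref{t3} are for autonomous equations only. We have not treated
implicit equations, or characteristics that involve several shifts of $u_n$.

\end{document}
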